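# Dirichlet heat kernel estimates at all scales for the fractional Laplacian with a random gradient perturbation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\alpha\in(1,2)$ and $d>3\alpha/2$, so that every $d\ge3$ is allowed. Let $b$ be a bounded random vector field of finite range and of arbitrary size. We prove that the heat kernel of $\Delta^{\alpha/2}+b\cdot\nabla$ is comparable, for all times, to the stable heat kernel moving with a deterministic velocity $v$. The ratio of the two kernels converges, uniformly in the starting point, to an invariant density. When $v=0$, we obtain sharp two-sided Dirichlet heat kernel and Green function estimates in $C^{1,1}$ open sets, uniformly in the size of the set. The comparison constants are stationary random fields with finite moments of all orders.

## 1. Introduction

In all that follows, $d\ge2$, $1<\alpha<2$, and $Z$ is the rotationally symmetric $\alpha$-stable process in $\mathbb R^d$ started at $0$. Its transition density is $p(t,x,y)=p(t,y-x)$. For a bounded, locally Lipschitz vector field $b$, the equation
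$$X_t=x+Z_t+A_t,\qquad A_t=\int_0^tb(X_s)\,ds,$$
has a unique solution. It is the Markov process generated by $\mathcal L^b=\Delta^{\alpha/2}+b\cdot\nabla$ (see [14]). We write $p^b$ for its transition density. The densities of $X$ and of $Y=x+Z$ killed on leaving an open set $D$ are $p^b_D$ and $p_D$.

We call $D$ *$C^{1,1}$ at scale $L$* if each boundary point is the point of tangency of two balls of radius $L$, one in $D$ and one in $D^c$. A half-space has this property at every scale. Put $\delta(x)=\operatorname{dist}(x,D^c)$ and
$$S_t(x)=1\wedge\frac{\delta(x)^{\alpha/2}}{\sqrt t},\qquad f_D(t,x,y)=S_t(x)S_t(y)\,p(t,x,y).$$

The following results are known.

**Theorem 1.1.** *Let $|b|\le\Lambda$ and let $D$ be $C^{1,1}$ at scale $L$. In (i)–(iii) the kernels are jointly continuous and the constants depend only on $d,\alpha,\Lambda$.*

*(i) [5] $p^b\asymp p$ for $t\le3$.*

*(ii) [12] $p_D\asymp f_D$ for $t\le4L^\alpha$.*

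*(iii) [13, 17] If $L\ge1$, then $p^b_D\asymp f_D$ for $t\le3$.*

*(iv) [13] If $D$ is bounded, there are $\lambda_0>0$ and a bounded, continuous, strictly positive function $\varphi$ on $D$ with $\int p^b_D(t,x,y)\varphi(y)\,dy=e^{-\lambda_0t}\varphi(x)$. The number $\lambda_0$ is the principal eigenvalue of $-\mathcal L^b$ in $D$.*

Part (iii) is due to Chen, Kim and Song [13] for bounded sets and to Kim and Song [17] in general. Another proof is in [8].

These results hold because the drift is negligible at small scales. At large scales it is the dominant term: viewed from distance $L$, it has size $L^{\alpha-1}$. A bounded drift pointing toward the origin can even make $X$ positive recurrent. So, unlike (ii), parts (i) and (iii) do not extend to all scales for general $b$. We show that they do extend for random drifts, however strong.

**Definition 1.2.** Let $\omega=(\omega_z)_{z\in\mathbb Z^d}$ be i.i.d. with values in a standard Borel space. A jointly measurable field $b(x,\omega)$ is a *finite range random drift* if there are $\Lambda,\ell\ge1$ such that:

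- $|b|\le\Lambda$, and $b(\cdot,\omega)$ is locally Lipschitz;
- $b(x+z,\omega)=b(x,(\omega_{z+w})_w)$ for $z\in\mathbb Z^d$;
- $b(x,\omega)$ depends only on the $\omega_z$ with $|z-x|\le\ell$.

An example is $b(x)=\sum_z\omega_z\chi(x-z)$, with bounded i.i.d. vectors $\omega_z$ and a Lipschitz bump $\chi$. Below, stationarity refers to shifts by $\mathbb Z^d$.

**Theorem 1.3.** *Let $d>3\alpha/2$ and let $b$ be a finite range random drift. There are constants $v\in\mathbb R^d$ and $\kappa>0$, and stationary fields $\rho>0$ and $K\ge1$ with $\sup_y\mathbb E K(y)^q<\infty$ for all $q$, such that almost surely:*

*(i) for all $t>0$ and $x,y\in\mathbb R^d$,*
$$K(y)^{-1}p(t,x+vt,y)\le p^b(t,x,y)\le K(y)\,p(t,x+vt,y);$$

*(ii) for all $t\ge1$ and $y\in\mathbb R^d$,*
$$\sup_{x\in\mathbb R^d}\left|\frac{p^b(t,x,y)}{\rho(y)\,p(t,x+vt,y)}-1\right|\le K(y)\,t^{-\kappa};$$

*(iii) $\int\rho(x)p^b(t,x,y)\,dx=\rho(y)$ for all $t>0$ and $y\in\mathbb R^d$.*

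*If $b$ and $-b(-\,\cdot)$ have the same law, then $v=0$.*

Our second theorem is a scale-free form of the main theorem of [13].

**Theorem 1.4.** *Suppose in addition that $v=0$. Then $K$ can be chosen so that, almost surely, the following holds for every $D$ that is $C^{1,1}$ at a scale $L$ and all $x,y\in D$ with $H:=K(x)K(y)\le L$.*

*(i) For $0<t\le L^\alpha$,*
$$H^{-1}f_D(t,x,y)\le p^b_D(t,x,y)\le Hf_D(t,x,y).$$

*(ii) For each $\Theta\ge3$ there is a deterministic $C_\Theta$ such that, if $\operatorname{diam}D\le\Theta L$ and $L\ge C_\Theta$, then $C_\Theta^{-1}\le\lambda_0L^\alpha\le C_\Theta$ and, for $t\ge L^\alpha$,*
$$(C_\Theta H)^{-1}\le\frac{p^b_D(t,x,y)}{e^{-\lambda_0t}L^{-d-\alpha}\,\delta(x)^{\alpha/2}\delta(y)^{\alpha/2}}\le C_\Theta H .$$

In a half-space, (i) holds for all $t,x,y$. Integration in $t$ gives the Green function.

**Corollary 1.5.** *In the setting of Theorem 1.4(ii), the Green function of $\mathcal L^b$ in $D$ is within a factor $C'_\Theta K(x)K(y)$ of*
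$$|x-y|^{\alpha-d}\left(1\wedge\frac{\delta(x)^{\alpha/2}\delta(y)^{\alpha/2}}{|x-y|^\alpha}\right).$$

We do not assume that $b$ is small, divergence free or a gradient, and no invariant measure is known in advance. The closest earlier results that we know of use additional structure:

- For stable noise, homogenization is known for periodic coefficients [9] and for divergence-free random drifts [11].
- Quenched heat kernel bounds are known for reversible models, such as [2] and, with stable-like jumps, [10].
- For Brownian noise and nearest neighbor walks, the invariance principles of [7, 19] and the invariant measure of [15] require weak isotropic disorder. The local limit theorem of [3] requires ballisticity.

A perturbation series cannot prove Theorem 1.3, since there is no small parameter at any initial scale. The proof has four ingredients.

1. A long jump spreads out the position of $X$, so a given $\omega_z$ is unlikely to be read by the subsequent path. We exploit this with the resampling argument of O'Donnell, Saks, Schramm and Servedio [18]. We apply it to high powers, in the spirit of [6].
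2. In every environment, the influences of all the $\omega_z$ on a mean over time $T$ add up to at most $\sqrt T$ times the fluctuation of the quantity averaged. Sensitivity estimates of this general kind are central in [16]. Ingredients 1 and 2 give $|A_t-vt|\le t^{1/2+o(1)}$.
3. A Doeblin argument, uniform in the starting point, turns this pathwise bound into Theorem 1.3.
4. We obtain the boundary decay of $X$ and its dual by iterating over scales, much as in [1]. The pieces are assembled with the exit time decomposition of [4, 12, 13].

Our method does not reach the following case.

**Conjecture 1.6.** *Theorems 1.3 and 1.4 also hold for $d=2$ and $4/3\le\alpha<2$.*

We write $\mathbb P$ for the law of $\omega$, $P_x$ for the law of the process given $\omega$, and $\mathbf P_x$ for the joint law. The semigroups of $p^b,p_D,p_D^b$ are $P^b_t,P^D_t,P^{b,D}_t$. The exit times of $X$ and $Y$ are $\tau_D$ and $\tau^0_D$. Constants $c,C$ are deterministic and may change from line to line. The letter $m$ stands for exponents depending only on $d$ and $\alpha$, and $M$ is a fixed number much larger than all of them.

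## 2. Estimates valid for every bounded drift

Let $J(h)=\mathcal A|h|^{-d-\alpha}$ be the Lévy density of $Z$. The jumps of $X$ are those of $Z$. Put $k(x)=(1+|x|)^{-d-\alpha}$ and $k_z=k(\cdot-z)$. We use the standard bounds (see [5])
$$p(t,x)\asymp\frac{t}{(t^{1/\alpha}+|x|)^{d+\alpha}},\qquad|\nabla p(t,x)|\le\frac{Cp(t,x)}{t^{1/\alpha}+|x|},\qquad P\Big(\sup_{r\le t}|Z_r|\ge R\Big)\le\frac{Ct}{R^\alpha}.\tag{2.1}$$
We also use $k(x-y)\ge k_z(x)k_z(y)$ and $\sum_{z\in\mathbb Z^d}k_z(x)k_z(y)\le Ck(x-y)$. Let $H_z=\inf\{t\ge0:|X_t-z|\le\ell\}$.

**Lemma 2.1.** *(a) For all $t>0$, $\ c(1+t)^{-d-\alpha}\le p^b(t,x,y)/p(t,x,y)\le C(1+t)^{d+\alpha}$.*

*(b) $P_x(H_z\le1)\le Ck_z(x)$.*

*(c) If $|b'|\le\Lambda$ and $b'=b$ outside $\overline B(z,\ell)$, then $|p^{b'}(1,x,y)-p^b(1,x,y)|\le Ck_z(x)k_z(y)$.*

*Proof.* (a) For $t\ge1$, Theorem 1.1(i) gives $p^b(t,x,y)\asymp E_xk(Y_{t-1}+A_{t-1}-y)$. Removing $A_{t-1}$ changes $k$ by a factor of at most $(1+\Lambda t)^{d+\alpha}$. Finally $E_xk(Y_{t-1}-y)\asymp p(t,x,y)$.

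(b) By the strong Markov property and Theorem 1.1(i),
$$cP_x(H_z\le1)\le P_x(|X_2-z|\le\ell+1)\le Ck_z(x).$$

(c) If $|y-z|\le\ell+1$, both kernels are at most $Ck_z(x)k_z(y)$. Otherwise we use that the two processes agree up to time $H_z$. The difference is then at most
$$E_x\big[(p^b+p^{b'})(1-H_z,X_{H_z},y);\,H_z<1\big]\le Ck_z(y)P_x(H_z\le1).\qquad\square$$

**Lemma 2.2.** *Let $D$ be $C^{1,1}$ at scale $L\ge1$, and let $t\ge1$. Then $p^b_D(t,x,y)\le Ct^mS_1(x)S_1(y)k(x-y)$. If $L\ge C_1t$, where $C_1=8\Lambda$, then also $p^b_D(t,x,y)\ge ct^{-m}S_1(x)S_1(y)k(x-y)$.*

*Proof.* We may take $t\ge3$. Split the time as $1+(t-2)+1$, and use Theorem 1.1(iii) for the first and last steps. Lemma 2.1(a) for the middle step gives the upper bound.

For the lower bound, $D$ contains a ball $B(x^*,C_1t)$ with $|x^*-x|\le C_1t$. Started in $B(x^*,1)$, the process stays in $B(x^*,C_1t/2)$ up to time $t$ whenever $\sup_{r\le t}|Z_r|\le t$. This event has probability at least $c$. $\square$

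## 3. Fluctuations of the drift integral

Write $\xi\prec t^\gamma$ if $\sup_x\|\xi\|_{L^q(\mathbf P_x)}\le C_{q,\varepsilon}t^{\gamma+\varepsilon}$ for all $q<\infty$, $\varepsilon>0$ and $t\ge1$. By Lemma 2.1(a),
$$\|\Phi(X_s,\omega)\|_q\le C(1+s)^{(d+\alpha)/q}\sup_y\|\Phi(y,\cdot)\|_q.\tag{3.1}$$
Since $q$ is arbitrary, a bound $\prec$ on a function of $(y,\omega)$ persists when $y$ is replaced by $X_s$ with $s\le t^2$. By the Markov property, the same holds for path functionals shifted by such a time.

**Theorem 3.1.** *If $d>3\alpha/2$, there is $v$ with $|v|\le\Lambda$ such that $\sup_{r\le t}|A_r-vr|\prec t^{1/2}$.*

Call $\gamma\in[1/2,1]$ *admissible* if $\bar A_t:=A_t-vt\prec t^\gamma$ for some $|v|\le\Lambda$. Clearly $\gamma=1$ is admissible. For admissible $\gamma$, summing high moments over integer times gives $\sup_{r\le t}|\bar A_r|\prec t^\gamma$. Hence, by the Cauchy–Schwarz inequality,
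$$\bar A_\sigma\prec T^\gamma\quad\text{for every random time }\sigma\text{ with }\mathbf P_x(\sigma>s)\le e^{-s/T}.\tag{3.2}$$

We fix an admissible $\gamma>1/2$ and will improve it, working with one coordinate of $\bar A$ at a time. Let $T\ge2$, and let $\zeta$ be an independent exponential time of mean $T$. Put
$$f=\bar A_\zeta,\qquad\phi(x)=E_xf=E_x\int_0^\infty e^{-s/T}(b(X_s)-v)\,ds.$$
Then $|\phi|\le2\Lambda T$, and $f,\phi\prec T^\gamma$. The first lemma is deterministic.

**Lemma 3.2.** *Let $\mu$ be a probability measure and $F=\int\phi\,d\mu$. There are measurable functions $W_z(\omega)$ such that $|F(\omega')-F(\omega)|\le W_z(\omega)$ whenever $\omega'$ differs from $\omega$ only at $z$, and*
$$\sum_zW_z\le CT+C\,(T\,E_\mu f^2)^{1/2}.$$

*Proof.* Put $\beta=e^{-1/T}$, $P=P^b_1$ and $G=\sum_{n\ge0}\beta^nP^n$. Then $\phi=g+\beta P\phi$, where $g(x)=E_x\int_0^1e^{-s/T}(b(X_s)-v)ds$. Primes refer to $\omega'$. By Lemma 2.1, for bounded $u$ and any constant $a$,
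$$|g'-g|\le Ck_z,\qquad|(P'-P)u|\le Ck_z\int k_z|u-a|.\tag{3.3}$$

We first show that $G'k_z\le CGk_z$. Let $u'=G'k_z$ and $a=\sup u'$. Since $P'(x,y)\ge ck_z(x)k_z(y)$,
$$a-u'=(1-\beta)a-k_z+\beta P'(a-u')\ge(1-\beta)a+k_z\Big(c\int k_z(a-u')-1\Big).$$
The left side has infimum $0$, so $\int k_z(a-u')\le1/c$. By (3.3),
$$u'-Gk_z=\beta G(P'-P)u'\le CGk_z,$$
which proves the claim.

Now $\phi'-\phi=G'[g'-g+\beta(P'-P)\phi]$. We may therefore take
$$W_z=C(1+O_z)\,\mathcal G(k_z),\qquad\text{where }\ \mathcal G=\mu G,\quad O_z=\inf_a\int k_z|\phi-a|.$$
The measure $\mathcal G$ has mass at most $2T$, so $\sum_z\mathcal G(k_z)\le CT$. By the Cauchy–Schwarz inequality it remains to bound $\sum_z\mathcal G(k_z)O_z^2$.

For every $x$ we have $O_z^2\le C\int k_z(y)(\phi(y)-\phi(x))^2dy$. Also $\sum_zk_z(x)k_z(y)\le CP(x,y)$. Hence
$$\sum_z\mathcal G(k_z)O_z^2\le C\sum_n\beta^nE_\mu\big(\phi(X_{n+1})-\phi(X_n)\big)^2.$$
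Let $N_n$ be the conditional expectation of $f$ given $\zeta\wedge n$ and the path up to time $n$. On $\{\zeta>n\}$ we have $N_n=\bar A_n+\phi(X_n)$. So on $\{\zeta>n+1\}$, an independent event of probability $\beta^{n+1}$,
$$|\phi(X_{n+1})-\phi(X_n)|\le|N_{n+1}-N_n|+2\Lambda.$$
By orthogonality of martingale increments, the last sum is at most $C(E_\mu f^2+T)$. $\square$

For an integer $R$, let $\eta=R^{-d}1_{[0,R)^d}$. Let $\omega^z$ denote $\omega$ with $\omega_z$ resampled. The next lemma adapts the argument of [18].

**Lemma 3.3.** *Let $X_0$ have density $\eta(\cdot-x)$. There is $\omega^*$ with law $\mathbb P$, independent of $f$, such that for every bounded measurable $\Phi$,*
$$\mathbf E|\Phi(\omega)-\Phi(\omega^*)|\le CTR^{-d}\sum_z\mathbb E|\Phi(\omega)-\Phi(\omega^z)|.$$

*Proof.* Given $(X_0,Z,\zeta)$, we read coordinates of $\omega$ one at a time. Suppose those in a finite set $I$ have been read. They determine $b$ on the open set of points at distance more than $\ell$ from $\mathbb Z^d\setminus I$. Hence they determine $X$ up to and including its exit time $\tau$ from that set.

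If $\tau>\zeta$, we stop. Otherwise we read the first $z\notin I$, in a fixed enumeration, with $|X_\tau-z|\le\ell$. The path is bounded on $[0,\zeta]$, so this procedure stops after reading finitely many sites $z_1,\dots,z_n$. At that point $f$ is determined.

Every site that is read satisfies $H_z\le\zeta$. By stationarity, Lemma 2.1(b) and the Markov property,
$$\mathbf P(z\text{ is read})\le R^{-d}\int_{\mathbb R^d}\mathbf P_y(H_z\le\zeta)\,dy=R^{-d}\int_{[0,1)^d}\mathbf E_y\#\{w:H_w\le\zeta\}\,dy\le CTR^{-d}.$$

Let $\omega^{(j)}$ be $\omega$ with the coordinates $z_1,\dots,z_j$ replaced by those of an independent copy, and let $\omega^*=\omega^{(n)}$. Condition on $(X_0,Z,\zeta)$ and the first $j-1$ values read. These determine whether $j\le n$, and they determine $z_j$. The unread coordinates are still i.i.d. So $(\omega^{(j-1)},\omega^{(j)})$ has the conditional law of $(\omega,\omega^{z_j})$.

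In the same way, $\omega^*$ has law $\mathbb P$ given the whole record. Summing the increments of $\Phi(\omega^{(j)})$ finishes the proof. $\square$

Put $F(x)=\int\eta(y-x)\phi(y)\,dy$. The function $\mathbb E\phi$ is periodic, so $\bar F=\mathbb EF(x)$ does not depend on $x$. Since $d/\alpha>3/2$, we can fix $c_1\in(0,1/4)$ such that
$$R=\lceil T^{1/\alpha-c_1}\rceil\quad\text{satisfies}\quad T^{3/2}R^{-d}\le T^{-2c_1}.\tag{3.4}$$

**Lemma 3.4.** *$\hat F:=F-\bar F\prec T^{\gamma-c_1}$.*

*Proof.* Fix $x$ and an integer $n\ge1$, and let $\Phi=\hat F(x)^{2n-1}$. In the setting of Lemma 3.3,
$$\mathbb E\hat F^{2n}=\mathbf E\big[f\,(\Phi(\omega)-\Phi(\omega^*))\big].$$
We have $|\Phi|\le(4\Lambda T)^{2n-1}$ and $f\prec T^\gamma$. So the event $\{|f|>T^{\gamma+\varepsilon}\}$ contributes at most a constant.

Since $(\omega,\omega^z)$ is exchangeable, Lemma 3.2 and Hölder's inequality give
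$$\sum_z\mathbb E|\Phi(\omega)-\Phi(\omega^z)|\le4n\,\mathbb E\Big[\hat F^{2n-2}\sum_zW_z\Big]\le C\,\|\hat F\|_{2n}^{2n-2}\,T^{1/2+\gamma+\varepsilon}.$$
Lemma 3.3 now yields
$$\|\hat F\|_{2n}^{2n}\le C+C\,T^{2\gamma+2\varepsilon}\,T^{3/2}R^{-d}\,\|\hat F\|_{2n}^{2n-2}.$$
The claim follows from (3.4). $\square$

**Lemma 3.5.** *There is a deterministic $a_T$ such that $\phi-a_T\prec T^{\gamma-c_1/2}$.*

*Proof.* We have $J\ge\nu\eta$ with $\nu=cR^{-\alpha}$. Mark each jump $h$ of $Z$ independently with probability $\nu\eta(h)/J(h)$. The first marked jump occurs at an exponential time $\sigma$ of rate $\nu$. It has density $\eta$ and is independent of the earlier path. By the strong Markov property,
$$\phi(x)=E_x\bar A_{\sigma\wedge\zeta}+\bar F\,Ee^{-\sigma/T}+\nu\int_0^\infty e^{-s/T}E_x[\hat F(X_s);\sigma>s]\,ds.$$
The first term is $\prec R^{\alpha\gamma}\le CT^{\gamma-c_1/2}$ by (3.2). The second term is deterministic, and we call it $a_T$. For $q\ge2$, the third term has $L^q$ norm at most $\nu\int_0^\infty e^{-\nu s/2}\|\hat F(X_s)\|_q\,ds$. It is $\prec T^{\gamma-c_1}$ by (3.1) and Lemma 3.4. $\square$

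*Proof of Theorem 3.1.* Let $T=t^{1-\theta}$ with $\theta>0$ small. Since $\phi$ is the resolvent of $b-v$, the process
$$N_s=\bar A_s+\phi(X_s)-\phi(X_0)-\frac1T\int_0^s\phi(X_r)\,dr$$
is a martingale. By (3.1), its increments over subintervals of $[0,t]$ of length at most $T$ are $\prec T^\gamma$. Burkholder's inequality gives $N_t\prec(t/T)^{1/2}T^\gamma$.

Put $w_t=v+a_T/T$. Lemma 3.5 and (3.1) give
$$A_t-tw_t\prec t^{\gamma'},\qquad\gamma'=\max\Big\{\gamma-\theta\big(\gamma-\tfrac12\big),\ \theta+(1-\theta)\big(\gamma-\tfrac{c_1}2\big)\Big\}.$$
For small $\theta$ we have $1/2\le\gamma'<\gamma$.

Splitting $[0,2t]$ into two halves and using (3.1) gives $|w_{2t}-w_t|\le C_\varepsilon t^{\gamma'-1+\varepsilon}$. Thus $w_{2^n}$ converges to some $v'$, and $A_t-v't\prec t^{\gamma'}$ along powers of $2$. Necessarily $|v'|\le\Lambda$. The binary expansion of $\lfloor t\rfloor$ and (3.1) extend the bound to all $t$. So $\gamma'$ is admissible.

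All admissible exponents below $1$ have the same $v$. Hence their infimum is admissible. By what we have just shown, this infimum is $1/2$. $\square$

From now on we fix $\gamma\in(1/2,1/\alpha)$ and put $\kappa_0=1/\alpha-\gamma$.

**Corollary 3.6.** *There is a stationary field $\mathcal T$, constant on unit cubes and with all moments finite, such that almost surely*
$$P_w\Big(\sup_{r\le s}|\bar A_r|>s^\gamma\Big)\le s^{-M^2}\qquad\text{whenever }s\ge\mathcal T(o),\ |w-o|\le s^M.\tag{3.5}$$

*Proof.* Let $s\in[2^n,2^{n+1}]$ and $o\in z+[0,1)^d$. By the Markov property at time $1$, the left side of (3.5) is at most
$$C\,2^{nM(d+\alpha)}\int k_z(y)\,P_y\Big(\sup_{r\le2^{n+1}}|\bar A_r|>2^{n\gamma}-2\Lambda\Big)dy.$$
By Theorem 3.1, the expectation of this quantity is $O(2^{-nN})$ for every $N$. Apply Markov's inequality and sum over $n$. $\square$

We may and do assume that $\mathcal T$ exceeds a large constant.

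## 4. Heat kernel estimates in the whole space

Fix $\omega$ and the end point $y$. Translate so that $y=0$, and write $\mathcal T=\mathcal T(y)$. Put $\bar p_s(x)=p(s,x+vs)$. For the constant drift $v$ we have $P^v_u\bar p_s=\bar p_{s+u}$.

**Lemma 4.1.** *If $s\ge\mathcal T$ and $0\le u\le s$, then $P^b_u\bar p_s=(1+O(s^{-\kappa_0}))\,\bar p_{s+u}$, uniformly on $\mathbb R^d$.*

*Proof.* Suppose first that $|x|\le s^M$. On the event $\{|\bar A_u|\le s^\gamma\}$, (2.1) gives
$$\bar p_s(X_u)=(1+O(s^{-\kappa_0}))\,\bar p_s(Y_u+vu).$$
By (3.5), the complementary event contributes $O(s^{-M^2})$. This is negligible, because $\bar p_{s+u}(x)\ge cs^{-M(d+\alpha)}$.

Now let $|x|>s^M$ and $R=|x|/s$. Put $g_r=P^b_r\bar p_s$. By Lemma 2.1(a), $g_r\le Cs^mk$ for $r\le s$. Using the first case on $B(0,s^{M-1})$ and this bound outside, we get
$$\int_{B(0,R)}g_r=1+O(s^{-\kappa_0}).$$
Let $\tau$ be the exit time from $B(x,R)$. Since $\Lambda s\le R/2$, we have $P_x(\tau\le s)\le Cs^{1-\alpha(M-1)}$. We split
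$$g_u(x)=E_x[\bar p_s(X_u);\tau>u]+E_x[g_{u-\tau}(X_\tau);\tau\le u].$$

By (2.1), the first term is $(1+O(1/s))\bar p_s(x)$. In the second term, the event $\{|X_\tau|\ge R\}$ contributes at most $Cs^mk(R)P_x(\tau\le s)\le CJ(x)$. By the Lévy system formula, the event $\{|X_\tau|<R\}$ contributes
$$\int_0^uE_x\Big[1_{\{\tau>r\}}\int_{B(0,R)}J(w-X_r)\,g_{u-r}(w)\,dw\Big]dr=(1+O(s^{-\kappa_0}))\,uJ(x).$$
Since $\bar p_s(x)\asymp sJ(x)$, we obtain
$$P^b_u\bar p_s(x)=(1+O(s^{-\kappa_0}))\big(\bar p_s(x)+uJ(x)\big).$$
The same formula holds for the constant drift $v$. Comparing the two proves the lemma. $\square$

**Lemma 4.2.** *For $s\ge\mathcal T$ there is a measure $\nu$ with $\nu(\bar p_s)\ge c$ such that $P^b_sg\ge\nu(g)\,\bar p_{2s}$ for all $g\ge0$.*

*Proof.* Let $R=s^{1/\alpha}$ and $J_R(h)=\mathcal A(R+|h|)^{-d-\alpha}$. Mark the jumps of $Z$ with probability $J_R/J$, and let $\sigma$ be the first marked time. The probability $P(\sigma>s)$ is a positive constant. With $B_r=B(-v(2s-r),R)$,
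$$P^b_sg(x)\ge\int_0^sE_x\Big[1_{\{\sigma>r\}}\int_{B_r}J_R(w-X_r)\,P^b_{s-r}g(w)\,dw\Big]dr.$$

Consider the event on which
$$\sigma>s,\qquad\sup_{r\le s}|Z_r|\le CR,\qquad\sup_{r\le s}|\bar A_r|\le R+|x+2vs|.$$
For large $C$ it has probability at least $c$. Indeed, the last condition fails with probability at most $s^{-M^2}$ if $|x|\le s^M$, and it always holds if $|x|>s^M$.

On this event, $|w-X_r|\le C(R+|x+2vs|)$ for $w\in B_r$. Hence $J_R(w-X_r)\ge c\,\bar p_{2s}(x)/s$. So we can take
$$\nu(g)=\frac cs\int_0^s\int_{B_r}P^b_{s-r}g(w)\,dw\,dr.$$
Lemma 4.1 gives $\nu(\bar p_s)\ge c$. $\square$

*Proof of Theorem 1.3.* Let $h_s=p^b(s,\cdot,0)$, so that $h_{s+u}=P^b_uh_s$. Let $\underline\rho_s$ and $\overline\rho_s$ be the infimum and supremum of $h_s/\bar p_s$. Iterating Lemma 4.1 along dyadic times gives, for $t\ge s\ge\mathcal T$,
$$(1-Cs^{-\kappa_0})\,\underline\rho_s\le\underline\rho_t\le\overline\rho_t\le(1+Cs^{-\kappa_0})\,\overline\rho_s.\tag{4.1}$$
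Lemma 2.1(a) covers $t\le\mathcal T$. Together these give $\mathcal T^{-m}\le\underline\rho_t\le\overline\rho_t\le\mathcal T^m$ for all $t>0$, which is (i).

Apply Lemma 4.2 to the nonnegative functions $h_s-\underline\rho_s\bar p_s$ and $\overline\rho_s\bar p_s-h_s$. With Lemma 4.1 this gives
$$\overline\rho_{2s}-\underline\rho_{2s}\le(1-c)(\overline\rho_s-\underline\rho_s)+C\mathcal T^ms^{-\kappa_0}.$$
So $\overline\rho_s-\underline\rho_s\le\mathcal T^ms^{-\kappa}$ for some $\kappa\in(0,\kappa_0)$ and all $s\ge1$. By (4.1), both quantities converge to a common limit $\rho(0)$ at this rate. This proves (ii), with $K$ a power of $\mathcal T$. Note that $K^{-1}\le\rho\le K$.

We have $\rho(y)=\lim_{s\to\infty}\int p^b(s,x,y)\,dx$, and the integrals are bounded by $K(y)$. Almost surely $K$ grows more slowly than any power. So (iii) follows from the semigroup property and dominated convergence.

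Under the symmetry assumption, $A_t$ and $-A_t$ have the same law under $\mathbf P_0$. Hence $v=0$. $\square$

## 5. Duality and survival probabilities

From now on $v=0$, and $D$ is $C^{1,1}$ at scale $L\ge1$. Let $\varepsilon>0$ be small. It will be chosen after all other exponents. Put
$$\mathcal S(o)=\mathcal T(o)\vee\sup_w\big(K(w)^{1/\varepsilon}-|w-o|^{1/M}\big).$$
This field is stationary and has all moments, and
$$K(w)\le\big(\mathcal S(o)+|w-o|^{1/M}\big)^\varepsilon.\tag{5.1}$$
In particular $K\le Cs^\varepsilon$ on $B(o,s^M)$ when $s\ge\mathcal S(o)$. We write $F\lesssim G$ if $F\le\mathcal S^CG$, where $\mathcal S$ is the largest value of this field at the base points in use.

By Theorem 1.3(iii), the dual kernel
$$\hat p(s,w,z)=\rho(z)\,p^b_D(s,z,w)/\rho(w)$$
defines a sub-Markov semigroup. Let $q$ denote either $p^b_D$ or $\hat p$, and let $Q_s$ be its semigroup. Theorem 1.3(i) gives
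$$q(s,w,z)\le K(w)^2K(z)\,p(s,w,z).\tag{5.2}$$
Lemma 2.2 and (5.1) give, for $s\ge\mathcal S(o)$,
$$\int_{|z-o|>s^M/2}q(s,o,z)\,|z-o|^{3\alpha/4}\,dz\le s^{-M/8}S_1(o).\tag{5.3}$$

Let $D^a=\{w:\operatorname{dist}(w,D)<a\}$ and $D^{-a}=\{\delta>a\}$. For $a\le L/2$ both sets are $C^{1,1}$ at scale $L/2$. If $2a\le s^{1/\alpha}\le L$, then
$$0\le p_{D^a}(s,w,z)-p_{D^{-a}}(s,w,z)\le C\,(as^{-1/\alpha})^{\alpha/2}\,s^{-d/\alpha}.\tag{5.4}$$
To see this, let $\tau=\tau^0_{D^{-a}}$. Paths with $\tau\le s/2$ contribute at most $E_w[p_{D^a}(s-\tau,Y_\tau,z);\tau\le s/2]$. The point $Y_\tau$ is within $2a$ of the complement of $D^a$, so Theorem 1.1(ii) gives the stated bound. By symmetry of the kernels, the remaining paths contribute at most the same expression with $w$ and $z$ interchanged.

**Lemma 5.1.** *There is $\kappa_1>0$ such that, for $\mathcal S(o)\le s\le L^\alpha$ and $w,z\in D\cap B(o,s^M)$,*
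$$\big|q(s,w,z)/\rho(z)-p_D(s,w,z)\big|\le s^{-d/\alpha-\kappa_1}.$$

*Proof.* Since $p_D$ is symmetric, it suffices to treat $q=p^b_D$. Call a term *negligible* if it is $O(s^{-d/\alpha-c+C\varepsilon})$ for some $c>0$. Put
$$r=s^{1-\theta},\qquad a=s^{1/\alpha-\theta/(2d+2\alpha)},\qquad g=p(r,\cdot,z).$$
For small $\theta>0$ we have $a\ge s^\gamma$, and the following are negligible:

- the difference $p^b(r,\cdot,z)/\rho(z)-g$, by Theorem 1.3(ii);
- the quantity $s^\gamma\|\nabla g\|_\infty$, by (2.1);
- the quantity $ra^{-d-\alpha}$.

By (3.5), outside an event of probability $s^{-M^2}$ we have $|X-Y|\le s^\gamma$ up to time $s$. Hence, up to negligible terms,
$$\frac{p^b_D(s,w,z)}{\rho(z)}\le E_w\Big[\frac{p^b(r,X_{s-r},z)}{\rho(z)};\,\tau_D>s-r\Big]\le E_w\big[g(Y_{s-r});\,\tau^0_{D^a}>s-r\big].$$
The point $z$ is at distance at least $a$ from the complement of $D^a$. So Hunt's formula gives $g\le p_{D^a}(r,\cdot,z)+Cra^{-d-\alpha}$. The right side above is thus at most $p_{D^a}(s,w,z)$ plus a negligible term.

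If $z\in D^{-a}$, Hunt's formula for $X$ and Theorem 1.3(i) give
$$p^b_D(r,\cdot,z)\ge p^b(r,\cdot,z)-CK(z)\,ra^{-d-\alpha}\quad\text{on }D.$$
Hence, up to negligible terms,
$$p^b_D(s,w,z)/\rho(z)\ge E_w\big[g(Y_{s-r});\,\tau^0_{D^{-a}}>s-r\big]\ge p_{D^{-a}}(s,w,z).$$
This lower bound is trivial if $z\notin D^{-a}$. Now apply (5.4). $\square$

**Lemma 5.2.** *There is $\beta\in(0,\kappa_1/2)$ with the following property. Let $\mathcal S(o)\le s\le L^\alpha$, and let $V\ge0$ satisfy $|V(z)-V(z')|\le(|z-z'|s^{-1/\alpha})^{\alpha/2}$ on $\mathbb R^d$. Then for $w\in D$ with $|w-o|\le s^M/2$,*
$$|Q_sV(w)-P^D_sV(w)|\le s^{-2\beta}(1+V(w)).$$

*Proof.* Let $V_0=1+V(w)$ and $R=s^{1/\alpha+\theta}$, with $\theta>0$ small. By (5.1) and (5.2), the region $|z-w|>R$ contributes at most $Cs^{4\varepsilon-\theta/4}V_0$ to each of the integrals. We may therefore replace $V$ by $V\wedge2s^\theta V_0$, which agrees with $V$ on $B(w,R)$.

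By Lemma 5.1, the integrals over $B(w,R)$ for the two choices of $q$ differ by at most $Cs^{(d+1)\theta+\varepsilon-\kappa_1}V_0$. So it suffices to treat $q=p^b_D$.

Let $a=s^\gamma$. On the event $\{\sup_{r\le s}|A_r|\le a\}$ we have $|V(X_s)-V(Y_s)|\le s^{-\kappa_0\alpha/2}$. On the same event, both $\{\tau_D>s\}$ and $\{\tau^0_D>s\}$ lie between $\{\tau^0_{D^{-a}}>s\}$ and $\{\tau^0_{D^a}>s\}$.

By (5.4) on $B(w,R)$ and (2.1) outside it, the probabilities of the last two events differ by at most $Cs^{d\theta-\kappa_0\alpha/2}+Cs^{-\alpha\theta}$. Since $\alpha>1$, this is still a negative power of $s$ after multiplication by $s^\theta$. Now (3.5) completes the proof. $\square$

Fix $t\le L^\alpha$ and an independent exponential time $\zeta$ of mean $t$. Put
$$U(z)=\sqrt t\,P_z(\tau^0_D>\zeta),\qquad\Psi^\pm_s=U\pm s^{1/2-\beta}.$$
Theorem 1.1(ii) gives $U\asymp\sqrt t\,S_t=\delta^{\alpha/2}\wedge\sqrt t$. By the strong Markov property at $\tau^0_D$,
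$$U(z+h)-U(z)\le\sup_{z'\notin D}U(z'+h)\le C|h|^{\alpha/2}.$$
Also $e^{-s/t}P^D_sU=U-t^{-1/2}\int_0^se^{-r/t}P^D_r1\,dr$, and $P^D_r1\le CS_r\le CU/\sqrt r$. Therefore, for $s\le t$,
$$|P^D_sU-U|\le C\sqrt{s/t}\;U,\qquad P^D_s1\le CU/\sqrt s.\tag{5.5}$$

**Proposition 5.3.** *Let $o\in D$ and $0<t\le L^\alpha$.*

*(a) $Q_t1(o)\lesssim S_t(o)$.*

*(b) There is $c_0\in(0,1/2)$ such that, if $t\wedge L\ge C\mathcal S(o)$, then $Q_{c_0t}\big[(\Psi^-_{c_0t})_+\big](o)\gtrsim\sqrt t\,S_t(o)$.*

*Proof.* If $c_0t\le\mathcal S(o)$, then (a) follows from Theorem 1.1(iii) and Lemma 2.2. Otherwise, choose $s_0\in[\mathcal S(o),2\mathcal S(o))$ and $n$ so that the times $s_j=2^js_0$ satisfy $s_n=c_0t$.

Let $s=s_j$. Apply Lemma 5.2 to $cU/\sqrt s$ and to $1$, and use (5.5). On $D\cap B(o,s^M/2)$ we get
$$|Q_sU-U|\le C\big(s^{-2\beta}+\sqrt{s/t}\big)U+Cs^{1/2-2\beta},\qquad Q_s1\le CU/\sqrt s+2s^{-2\beta}.\tag{5.6}$$
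Put $\eta_s=C(s^{-\beta}+\sqrt{s/t})$. If $c_0$ is small, then $\eta_{s_j}\le1/2$ for all $j\le n$, and $\sum_j\eta_{s_j}\le C$. By (5.6), on the same set,
$$Q_s\Psi^+_{2s}\le(1+\eta_s)\Psi^+_s,\qquad Q_s\Psi^-_{2s}\ge(1-\eta_s)\Psi^-_s.$$
The second inequality remains true with positive parts on both sides.

Outside $B(o,s^M/2)$, (5.1), (5.2) and the Hölder bound on $U$ show that $Q_s\Psi^+_{2s}(z)$ and $\Psi^+_s(z)$ are at most $C(1+U(o))|z-o|^{3\alpha/4}$. Put $a_j^\pm=Q_{s_j}[(\Psi^\pm_{s_j})_+](o)$. Since $S_1(o)(1+U(o))\asymp U(o)$, (5.3) gives
$$a^+_{j+1}\le(1+\eta_{s_j})a_j^++Cs_j^{-M/8}U(o),\qquad a^-_{j+1}\ge(1-\eta_{s_j})a_j^--Cs_j^{-M/8}U(o).$$

By Lemma 2.2, $a_0^+\le s_0^mU(o)$. Hence $a_n^+\lesssim U(o)$. One more application of (5.6) and (5.3) gives
$$Q_t1(o)\le Q_{2s_n}1(o)\lesssim U(o)/\sqrt t,$$
which is (a).

In case (b), there is a unit ball within distance $Cs_0$ of $o$ on which $\delta\ge(\delta(o)\vee s_0)/2$. On that ball, $\Psi^-_{s_0}\ge c(1+U(o))$. The lower bound in Lemma 2.2 then gives $a_0^-\ge s_0^{-m}U(o)$. Since $M$ is much larger than $m$, the recursion yields $a_n^-\ge cs_0^{-m}U(o)$. $\square$

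## 6. Heat kernel estimates up to time $L^\alpha$

Fix $y\in D$ and write $h_t=p^b_D(t,\cdot,y)$. All times in this section are at most $L^\alpha$.

**Lemma 6.1.** *$h_t(w)\lesssim S_t(y)\,p(t,w,y)$ for all $w$, with a factor depending only on $\mathcal S(y)$.*

*Proof.* For $t\le2\mathcal S(y)$, use Theorem 1.1(iii) and Lemma 2.2. For larger $t$, put $s=t/2$. Then
$$h_t\le\rho(y)\int\frac{p^b(s,\cdot,z)}{\rho(z)}\,\hat p(s,y,z)\,dz.$$
By Theorem 1.3, the fraction is at most $2p(s,\cdot,z)$ for $z\in B(y,s^M)$, and at most $K(z)^2p(s,\cdot,z)$ elsewhere. Proposition 5.3(a) and (5.3) give, now for all $t$,
$$\|h_t\|_1\lesssim S_t(y),\qquad\|h_t\|_\infty\lesssim S_t(y)\,t^{-d/\alpha}.\tag{6.1}$$

Let $R=|w-y|\ge t^{1/\alpha}$, and let $\tau$ be the exit time from $D\cap B(w,R/4)$. Apply the strong Markov property at $\tau$, and the Lévy system formula to the event $\{X_\tau\in B(y,R/2)\}$. This gives
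$$h_t(w)\le P_w(\tau<t,X_\tau\in D)\sup_{s\le t,\ |z-y|\ge R/2}h_s(z)+\frac{C}{R^{d+\alpha}}\int_0^tP_w(\tau_D>s)\,\|h_{t-s}\|_1\,ds.\tag{6.2}$$

Let $N$ be the supremum of $h_s(z)/(S_s(y)p(s,z,y))$ over all $z$ and all $s\le L^\alpha$. It is finite by Theorem 1.1(iii) and Lemma 2.2. Suppose that $t\ge\mathcal S(y)$ and $R\ge\Gamma t^{1/\alpha}$, where $\Gamma\ge8$. Then
$$P_w(\tau<t,X_\tau\in D)\le C\Gamma^{-\alpha}+t^{-M^2}.$$
This follows from (2.1), using (3.5) if $R\le t^M$ and $\Lambda t\le R/8$ if $R>t^M$.

The function $s\mapsto sS_s(y)$ is increasing. So for a large constant $\Gamma$, (6.1) and (6.2) give
$$h_t(w)\le\big(N/2+\mathcal S(y)^C\big)S_t(y)\,p(t,w,y).$$
When $R\le\Gamma t^{1/\alpha}$, the same bound follows from (6.1). Hence $N\le2\mathcal S(y)^C$. $\square$

*Proof of the upper bound in Theorem 1.4(i).* If $|x-y|\le t^{1/\alpha}$, use $h_t(x)\le P_x(\tau_D>t/2)\|h_{t/2}\|_\infty$, Proposition 5.3(a) and (6.1).

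Otherwise we use (6.2) with $w=x$. We claim that
$$E_x\Big[\sup_{s\le r\le2s}|X_r-X_s|;\,\tau_D>s\Big]\lesssim S_s(x)\,s^{1/\alpha}.$$
Indeed, $E_z\sup_{r\le s}|X_r-z|\le Cs^{1/\alpha}+\Lambda s$ for every $z$. This and Proposition 5.3(a) prove the claim for $s\le\mathcal S(x)$. For larger $s$, (3.5) improves the bound to $Cs^{1/\alpha}$ when $z\in B(x,s^M)$, and (5.3) handles the other $z$.

Sum the claim over $s=2^{-j}t$, $j\ge1$. Since $S_s\le\sqrt{t/s}\,S_t$ and $1/\alpha>1/2$, we get
$$E_x\sup_{r\le t,\ r<\tau_D}|X_r-x|\lesssim S_t(x)\,t^{1/\alpha}.$$
Markov's inequality gives $P_x(\tau<t,X_\tau\in D)\lesssim S_t(x)$. Insert this, Lemma 6.1, (6.1) and Proposition 5.3(a) into (6.2). We obtain
$$h_t(x)\lesssim S_t(x)S_t(y)\,t\,|x-y|^{-d-\alpha}.\qquad\square$$

For $o\in D$ and $r=t^{1/\alpha}$, choose a ball $B_o\subset D$ of radius $r/20$ that contains $o$ at distance $\delta(o)\wedge(r/20)$ from its boundary. Put
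$$I_o=\{w:\delta(w)\ge r/20,\ |w-o|\le\Theta r\}.$$

**Lemma 6.2.** *Let $r\ge C\mathcal S(o)$ and $r\ge C_\Theta$. There is $c_2\in(0,1/4)$ such that $P_o(\tau_{B_o}>c_2t)\gtrsim S_t(o)$. For $t/2\le u\le t$,*
$$\inf_{w\in I_o}p^b_D(u,w,o)\gtrsim c_\Theta S_t(o)\,t^{-d/\alpha},\qquad P_o(X_u\in I_o,\ \tau_D>u)\gtrsim S_t(o).$$

*Proof.* Apply Proposition 5.3(b) to the ball $B_o$, with time horizon $(r/20)^\alpha$. Let $s=c_2t=c_0(r/20)^\alpha$. For this ball, $(\Psi^-_s)_+\le C\sqrt t\,S_t$, and $(\Psi^-_s)_+$ vanishes outside the set
$$E=\{z\in B_o:S_t(z)\ge ct^{-\beta}\}.$$
This proves the first claim. By domain monotonicity it also gives, for both kernels $q$ of $D$,
$$\int_Eq(s,o,z)\,S_t(z)\,dz\gtrsim S_t(o).\tag{6.3}$$

Let $z\in E$ and $w\in I_o$. Since $\beta<\kappa_1$, Lemma 5.1 and Theorem 1.1(ii) give $p^b_D(u-s,w,z)/\rho(z)\ge c_\Theta S_t(z)t^{-d/\alpha}$. The second claim follows from (6.3) and the identity
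$$p^b_D(u,w,o)=\rho(o)\int\frac{p^b_D(u-s,w,z)}{\rho(z)}\,\hat p(s,o,z)\,dz.$$

Finally, take $0\le V\le1_{I_o}$ with Lipschitz constant $C/r$ and with $V=1$ on a ball of radius $r/4$ in $B(o,3r)$. Lemma 5.2 gives $P^{b,D}_{u-s}V\ge cS_t-Ct^{-2\beta}\ge c'S_t$ on $E$. So (6.3) gives the third claim. $\square$

*Proof of the lower bound in Theorem 1.4(i).* Let $\mathcal S=\mathcal S(x)\vee\mathcal S(y)$. The field $K$ in Theorem 1.4 will be a large power of the field $\mathcal S(\cdot)$. So we may assume $L\ge\mathcal S^C$.

If $r\le C\mathcal S$, the bound follows from Theorem 1.1(iii) and Lemma 2.2. Otherwise take $\Theta=3$, and choose a ball $B'\subset I_y$ of radius $r/20$ at positive distance from $B_x$. By the Lévy system formula at the exit time from $B_x$,
$$p^b_D(t,x,y)\ge\int_0^{c_2t}P_x(\tau_{B_x}>s)\,ds\cdot\frac{c\,|B'|}{(r+|x-y|)^{d+\alpha}}\cdot\inf_{t/2\le u\le t,\ w\in B'}h_u(w).$$
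By Lemma 6.2, the right side is $\gtrsim f_D(t,x,y)$. $\square$

## 7. Large time heat kernel estimates

*Proof of Theorem 1.4(ii).* In this proof constants may depend on $\Theta$. Put $T=L^\alpha$, $Q=P^{b,D}_T$, $S=S_T$ and $I=\{\delta\ge L/20\}$. For $t=T$ we have $I=I_x=I_y$.

Since $D\subset B(x,T^M/2)$, Lemma 5.1 and Theorem 1.1(ii) give, for $0\le u\le1$,
$$cS\,\pi(u)-\eta\le Qu\le CS\,\pi(u)+\eta,\qquad\pi(u)=L^{-d}\int_DS\rho u,\tag{7.1}$$
where $\eta=CL^{-c}$. We take $L$ so large that $\eta$ is small.

From $Q1\le1$ we get $\pi(1)\le C$. Lemma 5.2, applied to a bump function supported in $I$, gives $\pi(1_I)\ge c$. Hence $Q1_I\ge c1_I$. Comparing $Q^n1_I$ with $Q^n\varphi$ shows that $e^{-\lambda_0T}\ge c$.

On the other hand, any jump longer than $\Theta L$ leaves $D$. So $e^{-\lambda_0T}\le\sup Q1\le1-c$. Thus $\lambda_0\asymp L^{-\alpha}$.

Normalize $\sup\varphi=1$. Then (7.1) gives $\pi(\varphi)\ge c$, and so $cS-\eta\le\varphi\le C(S+\eta)$. Using (7.1) again,
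$$Q1\le C\varphi+C\eta,\qquad Q1_I\ge c\varphi-C\eta.$$
Let $N_n=\sup Q^n1$. The first inequality gives $N_{n+1}\le Ce^{-n\lambda_0T}+C\eta N_n$, and hence $N_n\le Ce^{-n\lambda_0T}$. The second then gives $Q^n1_I\ge ce^{-n\lambda_0T}$ on $I$, for every $n\ge0$.

For $t\ge T$, write $t=2u+nT$ with $T/2\le u\le T$. By the semigroup property,
$$P_x(X_u\in I,\tau_D>u)\cdot\inf_IQ^n1_I\cdot\inf_Ih_u\ \le\ p^b_D(t,x,y)\ \le\ P_x(\tau_D>u)\,N_n\,\|h_u\|_\infty.$$
Apply Lemma 6.2 on the left, and Proposition 5.3(a) and (6.1) on the right. Both sides are within a factor $C\mathcal S^C$ of $e^{-\lambda_0t}S(x)S(y)L^{-d}$. Since $S\asymp(\delta/L)^{\alpha/2}$ on $D$, the theorem follows. $\square$

**Remark 7.1.** The independence of the $\omega_z$ and the condition $d>3\alpha/2$ are used only in Section 3. Sections 4–7 use only the bound on $b$, property (3.5) and the moments of $\mathcal T$. Conjecture 1.6 would therefore follow from a bound $A_t-vt\prec t^\gamma$ in the plane with any $\gamma<1/\alpha$.
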